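\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\def\vol{{\rm Vol}}
\def\rk{{\rm rk}}

\begin{document}
\title{On Godbersen's Inequality for Vector Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inequalities of Godbersen and of Rogers and Shephard, and their higher-order versions, state that simplices maximize the mixed volumes of the bodies $v_i\otimes K$ for certain vectors $v_1,\dots,v_r\in\RR^m$. We ask for which vectors this is true, and give a complete answer when $r\le m+2$. Simplices are extremal in all dimensions if and only if no minimal linear dependence among the $v_i$ has two positive and two negative coefficients. This condition is necessary for every $r$. When it fails, a product of two triangles beats the four-dimensional simplex, and in the basic case products of simplices beat the simplex by an exponential factor.
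\end{abstract}

\section{Introduction and results}\label{sec:intro}

Throughout, $K\subset\RR^n$ is a convex body and $S\subset \RR^n$ is an $n$-dimensional simplex. Rogers and Shephard \cite{RS} proved that the ratio $\vol(K-K)/\vol(K)$ is largest for simplices. Godbersen \cite{God} conjectured in 1938 that the same holds for each term in the expansion of $\vol(K-K)$ into mixed volumes, namely that
\begin{equation}\label{eq:god}
V(K[j],-K[n-j])\le\binom nj\vol(K).
\end{equation}
Artstein-Avidan, Einhorn, Florentin and Ostrover \cite{AEFO} obtained \eqref{eq:god} up to a factor of order $\sqrt{j(n-j)/n}$. The conjecture was recently proved by Kotrbat\'y and Mouamine \cite{KM}, who applied the monotonicity of mixed volumes in $\RR^{2n}$ to the inclusion of the diagonal of $K\times K$.

Both inequalities have versions of higher order. Schneider \cite{Sch70} showed that the body
\begin{equation}\label{eq:higher}
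D^mK=\{(x_1-x_0,\dots,x_m-x_0)\ |\ x_0,\dots,x_m\in K\}\subset(\RR^n)^m
\end{equation}
has volume at most $\binom{mn+n}{n}\vol(K)^m$, with equality only for simplices. He later conjectured the term-by-term version \cite{Sch00}. This is now a theorem as well, together with its equality case \cite{FPS,FKMW}. See \cite{HS} for stability, and \cite{ACO} for extensions to several bodies.

These results have a common form. For $v=(v^1,\dots,v^m)\in\RR^m$ put
\[
v\otimes K=\{(v^1x,\dots,v^mx)\ |\ x\in K\}\subset(\RR^n)^m .
\]
A \emph{configuration} is a list $\A=(v_1,\dots,v_r)$ of vectors spanning $\RR^m$. For $t\in[0,\infty)^r$, and for $a\in\mathbb Z_{\ge0}^r$ with $\sum a_i=mn$, we set
\[
P_t(\A,K)=\frac{\vol\big(\sum_i t_iv_i\otimes K\big)}{\vol(K)^m},\qquad
M_a(\A,K)=\frac{V(v_1\otimes K[a_1],\dots,v_r\otimes K[a_r])}{\vol(K)^m}.
\]
Both are affine invariants of $K$, and
\begin{equation}\label{eq:expansion}
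P_t(\A,K)=\sum_a\frac{(mn)!}{a_1!\cdots a_r!}\,M_a(\A,K)\,t_1^{a_1}\cdots t_r^{a_r}.
\end{equation}
The configuration $(1,-1)$ in $\RR^1$ gives $K-K$, and $(e_1,\dots,e_m,-e_1-\dots-e_m)$ gives $D^mK$. It is natural to ask whether simplices maximize $M_a$ for every configuration. They do not, and the obstruction is a sign pattern.

\begin{definition}
A \emph{circuit} of $\A$ is a non-trivial linear dependence $\sum\lambda_iv_i=0$ whose support is minimal. It is \emph{mixed} if at least two of the $\lambda_i$ are positive and at least two are negative.
\end{definition}

Our first result settles the question for configurations with at most two independent linear relations. The configurations above have one.

\begin{thm}\label{thm:main}
Let $\A$ be a configuration of $r\le m+2$ vectors in $\RR^m$. The following are equivalent.
\begin{enumerate}
\item[(i)] $M_a(\A,K)\le M_a(\A,S)$ for all $n$, all $a$ and all convex bodies $K\subset\RR^n$.
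\item[(ii)] $P_t(\A,K)\le P_t(\A,S)$ for all $n$, all $t$ and all convex bodies $K\subset\RR^n$.
\item[(iii)] $\A$ has no mixed circuit.
\end{enumerate}
\end{thm}

We show in the appendix that, apart from trivial cases, equality in (ii) holds only for simplices.

The smallest configuration with a mixed circuit is
\[
\A_0=(e_1,\ e_2,\ e_3,\ e_1+e_2-e_3).
\]
The associated Minkowski sum is obtained from $D^3K$ by changing two signs:
\[
EK=\{(x_1+x_0,\ x_2+x_0,\ x_3-x_0)\ |\ x_0,\dots,x_3\in K\}.
\]
Our second result shows that this change destroys both Schneider's inequality and its term-by-term version.

\begin{thm}\label{thm:counter}
If $K\subset\RR^4$ is a product of two triangles and $a=(3,3,3,3)$, then
\[
M_a(\A_0,K)=\tfrac98\,M_a(\A_0,S).
\]
Moreover, for all sufficiently large $n$ there is a product of simplices $K\subset\RR^n$ with
\[
\frac{\vol(EK)}{\vol(K)^3}\ \ge\ 1.009^{\,n}\,\frac{\vol(ES)}{\vol(S)^3}.
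\]
\end{thm}

The counterexample passes to every configuration with a mixed circuit, with no restriction on the number of vectors.

\begin{thm}\label{thm:necessary}
If a configuration $\A$ has a mixed circuit, then statement (i) fails for $n=4$, and statement (ii) fails for all sufficiently large $n$.
\end{thm}

In particular, the picture for four summands is complete.

\begin{cor}\label{cor:four}
A configuration of at most four vectors satisfies (i), unless it consists of the edge directions of a cone over a convex quadrilateral. In particular, (i) holds for any four vectors spanning the plane.
\end{cor}

\begin{proof}[{\bf Proof of Corollary \ref{cor:four}}]
If $m=1$, then every non-zero $v_i\otimes K$ is a dilate of $K$ or of $-K$, and (i) is \eqref{eq:god}. If $m\ge2$, then $r\le m+2$ and Theorem \ref{thm:main} applies. A mixed circuit on four vectors means that they span a three-dimensional space and, after reordering, satisfy $\lambda_1v_1+\lambda_2v_2=\lambda_3v_3+\lambda_4v_4$ with all $\lambda_i>0$. This is exactly the excluded case.
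\end{proof}

For example, simplices maximize the volume of $\{(x_1+x_3+x_4,\ x_2+x_3-x_4)\ |\ x_i\in K\}$ among bodies of given volume, and they do so term by term.

The inequality used in the proof of Theorem \ref{thm:main} is the monotonicity argument of \cite{KM}, applied to one summand at a time. We add a criterion for such a step to be exact for simplices, and we show that when $r\le m+2$ and (iii) holds, an exact step or a factorization is always available. Products of simplices were recently used to disprove a different conjecture on the extremality of simplices, concerning projection bodies \cite{OAI}.

We state plainly what is not proved here. We do not know whether (iii) implies (i) when $r\ge m+3$; see Question \ref{q}. Our results also do not settle the conjecture of F\'ary and R\'edei, or its generalization in \cite{AEFO}.

\medskip
\noindent{\bf Notations:}
We write $h_L$ for the support function of $L$, and $F(L,u)$ for the face of $L$ in direction $u$. For $B\subseteq\{1,\dots,r\}$ we put $a(B)=\sum_{i\in B}a_i$, and $\rk B$ is the dimension of the span of $\{v_i\}_{i\in B}$. The \emph{restriction} $\A|B$ consists of these vectors, viewed in their span. The \emph{contraction} $\A/B$ consists of the orthogonal projections of the remaining vectors onto the orthogonal complement of that span. Zero vectors are allowed. The \emph{corank} of $\A$ is $r-m$. Facts on mixed volumes are taken from \cite[Chapter 5]{Sch-book}.

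\medskip
\noindent{\bf Organization of the paper:}
In Section \ref{sec:pos} we prove that (iii) implies (i) in Theorem \ref{thm:main}. In Section \ref{sec:neg} we compute the volume polynomial of a simplex and prove Theorems \ref{thm:counter} and \ref{thm:necessary}. In Section \ref{sec:low} we discuss low dimensions. The appendix treats the equality case.

\section{Proof of Theorem \ref{thm:main}}\label{sec:pos}

By \eqref{eq:expansion}, (i) implies (ii). That (ii) implies (iii) is part of Theorem \ref{thm:necessary}, which is proved in the next section. Here we prove that (iii) implies (i).

Fix $n$, and call $a$ \emph{good} for $\A$ if $M_a(\A,K)\le M_a(\A,S)$ for all $K\subset\RR^n$. Applying an invertible linear map to $\A$, or rescaling its vectors by positive factors, multiplies $M_a$ by a positive constant independent of $K$. So these operations do not affect which $a$ are good. We begin with two standard facts.

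\begin{lem}\label{lem:factor}
Let $B\subseteq\{1,\dots,r\}$.
\begin{enumerate}
\item[(a)] If $a(B)>n\,\rk B$, then $M_a(\A,K)=0$ for every $K$.
\item[(b)] If $a(B)=n\,\rk B$, then
\[
\binom{mn}{a(B)}M_a(\A,K)=M_{a'}(\A|B,K)\,M_{a''}(\A/B,K),
\]
where $a'$ and $a''$ are the restrictions of $a$ to $B$ and to its complement.
\end{enumerate}
\end{lem}

\begin{proof}
The bodies $v_i\otimes K$, $i\in B$, lie in a common subspace of dimension $n\,\rk B$. Part (a) follows from the positivity criterion for mixed volumes \cite[Theorem 5.1.8]{Sch-book}. Part (b) is the projection formula \cite[Theorem 5.3.1]{Sch-book}.
\end{proof}

In particular, if $r=m$, then $M_a(\A,K)$ does not depend on $K$.

\begin{lem}\label{lem:minor}
The coranks of $\A|B$ and $\A/B$ add up to the corank of $\A$. If $\A$ has no mixed circuit, then neither has $\A|B$ or $\A/B$.
\end{lem}

\begin{proof}
Only the last claim about $\A/B$ needs an argument. Let $(\lambda_i)_{i\in\Gamma}$ be a circuit of $\A/B$ with support $\Gamma$, and let $B_0\subseteq B$ index a basis of the span of $\{v_i\}_{i\in B}$. Expanding $\sum_{i\in\Gamma}\lambda_iv_i$ in this basis gives a dependence of $\A$ which extends $\lambda$. The dependences supported in $\Gamma\cup B_0$ form a one-dimensional space, so this extension is a circuit. It is mixed if $\lambda$ is.
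\end{proof}

The next lemma is the basic step. We denote by $\delta_1,\dots,\delta_r$ the standard basis of $\mathbb Z^r$.

\begin{lem}\label{lem:step}
Suppose that $v_c=\sum_{i\in B}\lambda_iv_i$, where $c\notin B$ and all $\lambda_i>0$. If $a_c\ge1$, then
\begin{equation}\label{eq:step}
M_a(\A,K)\le\sum_{i\in B}\lambda_i\,M_{a-\delta_c+\delta_i}(\A,K).
\end{equation}
If in addition
\begin{equation}\label{eq:cond}
\sum_{i\in B}(n-a_i)\le n,
\end{equation}
then equality holds in \eqref{eq:step} for $K=S$.
\end{lem}

\begin{proof}
We have $v_c\otimes K\subseteq L:=\sum_{i\in B}\lambda_iv_i\otimes K$. Replacing one copy of $v_c\otimes K$ by $L$, and using monotonicity and multilinearity, gives \eqref{eq:step}.

Now let $K=S$. Let $Q_2,\dots,Q_{mn}$ be the remaining arguments of the mixed volume. They are polytopes, so for every compact convex set $C$,
\[
V(C,Q_2,\dots,Q_{mn})=\frac1{mn}\sum_uh_C(u)\,V^{(mn-1)}\big(F(Q_2,u),\dots,F(Q_{mn},u)\big).
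\]
The sum is over finitely many unit vectors $u=(u_1,\dots,u_m)\in(\RR^n)^m$, and $V^{(mn-1)}$ is the mixed volume in $u^\perp$. It suffices to show that $h_{v_c\otimes S}(u)=h_L(u)$ whenever the last factor is non-zero.

Write $u(v)=\sum_jv^ju_j\in\RR^n$. Then
\[
h_{v\otimes S}(u)=h_S(u(v)),\qquad F(v\otimes S,u)=v\otimes F(S,u(v)).
\]
For $i\in B$, the face $v_i\otimes F(S,u(v_i))$ occurs $a_i$ times in the last factor. If that factor is non-zero, then $\dim F(S,u(v_i))\ge a_i$. So this face of $S$ misses at most $n-a_i$ of the $n+1$ vertices of $S$. By \eqref{eq:cond}, some vertex $x$ belongs to all the faces $F(S,u(v_i))$, $i\in B$. Hence
\[
h_L(u)=\sum_{i\in B}\lambda_i\langle x,u(v_i)\rangle=\langle x,u(v_c)\rangle\le h_{v_c\otimes S}(u).
\]
The reverse inequality follows from the inclusion above.
\end{proof}

Condition \eqref{eq:cond} is inherited by each multi-index $a-\delta_c+\delta_i$. By induction on $a_c$, we obtain the following.

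\begin{cor}\label{cor:elim}
Let $v_c=\sum_{i\in B}\lambda_iv_i$ be as in Lemma \ref{lem:step}. If every multi-index with $a_c=0$ is good, then so is every multi-index satisfying \eqref{eq:cond}.
\end{cor}

It remains to find a circuit for which \eqref{eq:cond} holds. This is the only place where the bound on the corank is used.

\begin{lem}\label{lem:balanced}
Let $\A$ have corank $\kappa\in\{1,2\}$, and let $d_1,\dots,d_r\ge0$ have sum $\kappa n$. Then there is a circuit $\lambda$ with
\[
\sum_{i:\,\lambda_i>0}d_i\le n\qquad\text{and}\qquad\sum_{i:\,\lambda_i<0}d_i\le n .
\]
\end{lem}

\begin{proof}
For $\kappa=1$ any circuit will do. For $\kappa=2$, the dependences of $\A$ form a plane $\Lambda\subset\RR^r$. Let $\Sigma$ be its unit circle, and put $f(\lambda)=\sum_{i:\,\lambda_i>0}d_i$ for $\lambda\in\Sigma$. The set $U=\{f>n\}$ is open in $\Sigma$. It is disjoint from $-U$, because $f(\lambda)+f(-\lambda)\le2n$.

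Call $\lambda\in\Sigma$ \emph{special} if $\lambda_i=0$ for some coordinate $i$ which does not vanish identically on $\Lambda$. The special points form a finite, non-empty, symmetric set. Each of them is a circuit, since the dependences vanishing at such a coordinate form a line. On an open arc between consecutive special points all the signs are constant. Hence $f$ is constant there, and is at least its value at either endpoint.

Suppose that every special point belongs to $U\cup(-U)$. Then so does every arc, and $\Sigma$ is the disjoint union of the non-empty open sets $U$ and $-U$. This is impossible. So some special point lies in neither set, and it is the required circuit.
\end{proof}

We are now ready to prove the remaining implication.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}, (iii)$\Rightarrow$(i)}]
We use induction on $r$, for all $m$ simultaneously. Let $\A$ have corank at most two and no mixed circuit.

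Every multi-index with $a_i=0$ for some $i$ is good. Indeed, if the other vectors do not span $\RR^m$, then $M_a$ vanishes by Lemma \ref{lem:factor}(a). If they do, we delete $v_i$ and use the induction hypothesis.

So let $a$ have positive entries. By Lemma \ref{lem:factor}(a) we may assume that
\begin{equation}\label{eq:hall}
a(B)\le n\,\rk B\qquad\text{for all }B .
\end{equation}
Then no $v_i$ is zero, and the numbers $d_i=n-a_i$ are non-negative with sum $(r-m)n$. The case $r=m$ was noted above. Otherwise, take the circuit $\lambda$ given by Lemma \ref{lem:balanced}. It is not mixed, so after a change of sign we may assume that it has at most one negative coefficient, and that $B=\{i\,|\,\lambda_i>0\}$ is non-empty. The set $B$ satisfies \eqref{eq:cond}.

\emph{Case 1: $\lambda$ has one negative coefficient $\lambda_c$.} Then $v_c$ is a positive combination of $\{v_i\}_{i\in B}$, and $a$ is good by Corollary \ref{cor:elim}.

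\emph{Case 2: $\lambda$ has no negative coefficient, and $B\ne\{1,\dots,r\}$.} Here $\rk B=|B|-1$, so \eqref{eq:cond} says that $a(B)\ge n\,\rk B$. By \eqref{eq:hall} equality holds, and Lemma \ref{lem:factor}(b) applies. By Lemma \ref{lem:minor}, the induction hypothesis applies to both $\A|B$ and $\A/B$. Thus $a$ is good.

\emph{Case 3: all coefficients of $\lambda$ are positive.} This is the higher-order Godbersen inequality of \cite{KM,FPS,FKMW}, and we include the argument for completeness. We have $r=m+1$, and after rescaling $\sum v_i=0$. In $\RR^r$, consider $\widetilde\A=(e_1,\dots,e_r,w)$ with $w=e_1+\dots+e_r$. Its contraction by $w$ is a linear image of $\A$. By Lemma \ref{lem:factor}(b), $M_{(a,n)}(\widetilde\A,K)$ is therefore a fixed positive multiple of $M_a(\A,K)$. Multi-indices in which $w$ does not occur are good for $\widetilde\A$, because $e_1,\dots,e_r$ are independent. Since $\sum_i(n-a_i)=n$, Corollary \ref{cor:elim} shows that $(a,n)$ is good for $\widetilde\A$. Hence $a$ is good for $\A$.
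\end{proof}

\section{Products of simplices}\label{sec:neg}

We first compute $P_t$ for a simplex and a single circuit with arbitrary signs. Let $r=m+1$, and let $\A$ satisfy $\sum\varepsilon_iv_i=0$ with all $\varepsilon_i=\pm1$. Assume that any $m$ of its vectors have determinant $\pm1$. For $d\in\mathbb Z_{\ge0}^r$, write $d_+$ and $d_-$ for the sums of the $d_i$ with $\varepsilon_i=1$ and with $\varepsilon_i=-1$, respectively.

\begin{lem}\label{lem:simplex}
Under these assumptions,
\begin{equation}\label{eq:simplex}
P_t(\A,S)=\sum_{d_1+\dots+d_r=n}c_n(d)\prod_it_i^{\,n-d_i},\qquad
c_n(d)=\binom n{d_+}^{-1}\prod_i\binom n{d_i}.
\end{equation}
\end{lem}

\begin{proof}
Let all $t_i>0$, and represent $t_iS$ as
\[
\Big\{y_i=(y_{i0},\dots,y_{in})\in[0,\infty)^{n+1}\ \Big|\ \sum_jy_{ij}=t_i\Big\}.
\]
Volume is measured after dropping one coordinate. The result does not depend on which coordinate is dropped, and $\vol(S)=1/n!$. Our Minkowski sum is the image of $\prod_it_iS$ under $\pi(y)=\sum_iv_i\otimes y_i$. The fibre of $\pi$ through $y$ consists of the points $(y_i+\varepsilon_ix)_i$ with non-negative entries, where $x\in\RR^{n+1}$ and $\sum_jx_j=0$.

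Fix $\xi_0<\xi_1<\dots<\xi_n$, and minimize the linear function $\varepsilon_1\langle\xi,y_1\rangle$ on each fibre. Along the fibre through $y$ this amounts to minimizing $\langle\xi,x\rangle$. We claim that $y$ is a minimizer if and only if there is an index $j^*$ such that
\begin{itemize}
\item for each $j<j^*$ there is $i(j)$ with $\varepsilon_{i(j)}=-1$ and $y_{i(j),j}=0$;
\item for each $j>j^*$ there is $i(j)$ with $\varepsilon_{i(j)}=1$ and $y_{i(j),j}=0$.
\end{itemize}
If these conditions hold, then every admissible $x$ has $x_j\le0$ for $j<j^*$ and $x_j\ge0$ for $j>j^*$. So $\langle\xi,x\rangle=\sum_j(\xi_j-\xi_{j^*})x_j>0$ unless $x=0$, and $y$ is the unique minimizer.

Conversely, let $y$ be a minimizer. Let $j^*$ be the first $j$ such that $y_{ij}>0$ for all $i$ with $\varepsilon_i=-1$, and put $j^*=n$ if there is no such $j$. The first condition holds by this choice. If the second failed at some $j>j^*$, then $x=\eta(e_{j^*}-e_j)$ would be admissible for small $\eta>0$, and would decrease the function. This proves the claim.

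Each choice of $j^*$ and of the indices $i(j)$ defines a face of $\prod_it_iS$ of dimension $rn-n=mn$. Different choices give different faces. By the claim, $\pi$ maps the union of these faces bijectively onto the Minkowski sum.

Put $d_i=\#\{j\,|\,i(j)=i\}$. For a given $d$ we must have $j^*=d_-$, and there are $d_+!\,d_-!/\prod d_i!$ choices. Drop the coordinate $j^*$. The face then becomes a product of coordinate simplices, of volume $\prod_it_i^{n-d_i}/(n-d_i)!$. In the $j$-th coordinate, $\pi$ acts on it by the matrix with columns $v_i$, $i\ne i(j)$, whose determinant is $\pm1$. So $\pi$ preserves the volume of the face. Dividing by $\vol(S)^m=(n!)^{-(r-1)}$, we get
\[
c_n(d)=(n!)^{r-1}\frac{d_+!\,d_-!}{\prod_id_i!\,(n-d_i)!},
\]
which is \eqref{eq:simplex}.
\end{proof}

If $K=K_1\times K_2$, then $\sum t_iv_i\otimes K$ is, up to a permutation of coordinates, the product of the corresponding sums for $K_1$ and $K_2$. Hence
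\begin{equation}\label{eq:product}
P_t(\A,K_1\times K_2)=P_t(\A,K_1)\,P_t(\A,K_2).
\end{equation}
The configuration $\A_0$ satisfies the assumptions of Lemma \ref{lem:simplex}, with $\varepsilon=(1,1,-1,-1)$. We denote by $\Delta^k$ a $k$-dimensional simplex.

\begin{prop}\label{prop:even}
Let $n=2k\ge4$, $d=(1,k-1,1,k-1)$, and $a_i=n-d_i$. Then
\[
M_a(\A_0,\Delta^k\times\Delta^k)>M_a(\A_0,S).
\]
\end{prop}

\begin{proof}
By \eqref{eq:expansion}, it suffices to compare the coefficients of $\prod t_i^{n-d_i}$ in the two polynomials $P_t$. For $0\le x\le k$ put
\[
g(x)=\sum_{y_1+y_2=x}\binom k{y_1}\binom k{1-y_1}\binom k{y_2}\binom k{k-1-y_2}.
\]
The substitution $(y_1,y_2)\mapsto(1-y_1,k-1-y_2)$ shows that $g(k-x)=g(x)$. By \eqref{eq:simplex} and \eqref{eq:product}, the coefficient for $\Delta^k\times\Delta^k$ is the sum of $c_k(d')c_k(d-d')$ over all $0\le d'\le d$ with $\sum d'_i=k$. Grouping the terms according to $x=d'_1+d'_2$, we find that it equals
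\begin{equation}\label{eq:coef}
\sum_{x=0}^k\frac{g(x)g(k-x)}{\binom kx\binom k{k-x}}=\sum_{x=0}^k\frac{g(x)^2}{\binom kx^2}.
\end{equation}
By Vandermonde's identity,
\[
\sum_xg(x)=\binom n1\binom n{k-1},\qquad \sum_x\binom kx^2=\binom nk .
\]
So by the Cauchy--Schwarz inequality, \eqref{eq:coef} is at least
\[
\binom n1^2\binom n{k-1}^2\Big/\binom nk=c_n(d).
\]
Equality would require $g(x)=\theta\binom kx^2$ for all $x$, with $\theta=\binom n1\binom n{k-1}/\binom nk=2k^2/(k+1)$. But $g(0)=k^2$, which differs from $\theta$ when $k\ge2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:counter}}]
For $k=2$ the values of $g$ are $4,8,4$. So \eqref{eq:coef} equals $48$, while $c_4(1,1,1,1)=4^4/6$. The ratio is $9/8$.

We turn to the volume of $EK$. Summing \eqref{eq:simplex} at $t=(1,1,1,1)$ with Vandermonde's identity gives
\[
s_n:=\frac{\vol(ES)}{\vol(S)^3}=\sum_{j=0}^n\binom{2n}j\binom{2n}{n-j}\Big/\binom nj .
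\]
Let $H(\tau)=-\tau\log\tau-(1-\tau)\log(1-\tau)$. The standard bounds
\[
\frac{e^{NH(j/N)}}{N+1}\le\binom Nj\le e^{NH(j/N)}
\]
show that the $j$-th term is at most $(n+1)e^{n\varphi(j/n)}$, where
\[
\varphi(\tau)=2H\big(\tfrac\tau2\big)+2H\big(\tfrac{1-\tau}2\big)-H(\tau).
\]
The function $\varphi$ is symmetric about $1/2$, and $\varphi''(\tau)=-\frac1{2-\tau}-\frac1{1+\tau}<0$. Its maximum is therefore $\varphi(1/2)=\log\gamma$, where $\gamma=128/27$. Thus
\begin{equation}\label{eq:upper}
s_n\le(n+1)^2\gamma^n .
\end{equation}
On the other hand,
\[
s_8=2(12870+22880+34320+43680)+47320=274820,
\]
whereas $\gamma^8<255200$ and $1.009^8<1.075$. Hence $s_8>(1.009\,\gamma)^8$.

Write $n=8q+\ell$ with $0\le\ell<8$, and let $K=(\Delta^8)^q\times[0,1]^\ell$. By \eqref{eq:product},
\[
\frac{\vol(EK)}{\vol(K)^3}=s_8^{\,q}\,s_1^{\,\ell}\ge s_8^{\,q}.
\]
For large $n$ this exceeds $1.009^ns_n$, by \eqref{eq:upper}.
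\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:necessary}}]
Let $\Gamma$ be the support of a mixed circuit. Let $J\subseteq\Gamma$ consist of two indices with positive coefficients and two with negative coefficients. Remove one element of $J$ from $\Gamma$, and extend the remaining independent vectors to a basis of $\RR^m$ taken from $\A$. Let $B$ index the members of this basis which are not in $J$.

The images in $\A/B$ of the four vectors indexed by $J$ span a three-dimensional space. They satisfy a single relation, with signs $(+,+,-,-)$. Up to a linear map, a reordering and positive rescalings, they therefore form the configuration $\A_0$.

Take $n=4$. Let $a_i=4$ on $B$, $a_i=3$ on $J$, and $a_i=0$ elsewhere. By Lemma \ref{lem:factor}(b), $M_a(\A,K)$ is a fixed positive multiple of $M_{(3,3,3,3)}(\A_0,K)$. So (i) fails, by Theorem \ref{thm:counter}.

For (ii), put $t_i=R$ on $B$ and $t_i=0$ outside $B\cup J$. On $J$, let $t_i$ be the rescaling factors above. By \eqref{eq:expansion} and Lemma \ref{lem:factor}, $P_t(\A,K)$ is a polynomial in $R$ of degree $n|B|$. Its leading coefficient is a fixed positive multiple of $\vol(EK)/\vol(K)^3$. For large $n$, take $K$ from Theorem \ref{thm:counter}. Then $P_t(\A,K)>P_t(\A,S)$ once $R$ is large.
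\end{proof}

\section{Low dimensions}\label{sec:low}

For configurations with a single relation, the dimension four in Theorem \ref{thm:necessary} cannot be lowered.

\begin{thm}\label{thm:low}
Let $\A$ have corank one. If $n\le3$, then $M_a(\A,K)\le M_a(\A,S)$ for all $a$ and all $K\subset\RR^n$, whatever the signs of the circuit. If the circuit is mixed, then this fails for every even $n\ge4$.
\end{thm}

\begin{proof}[{\bf Proof of Theorem \ref{thm:low}}]
Let $n\le3$. As before we may assume \eqref{eq:hall}. The numbers $n-a_i$ are then non-negative and add up to $n$, so at most three of them are non-zero. Let $B=\{i\,|\,a_i=n\}$. By \eqref{eq:hall}, the vectors indexed by $B$ are independent. By Lemma \ref{lem:factor}(b), we may replace $\A$ by $\A/B$. This configuration has corank one and at most three vectors, so it has no mixed circuit, and Theorem \ref{thm:main} applies.

The second assertion follows from Proposition \ref{prop:even}, by the reduction to $\A_0$ in the proof of Theorem \ref{thm:necessary}.
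\end{proof}

\begin{rem}{\rm
Lemma \ref{lem:balanced} has no analogue in corank three. Consider five unit vectors pointing to the vertices of a regular pentagon, with all $a_i=2n/5$. Every circuit has two coefficients of the same sign, and the corresponding numbers $n-a_i$ add up to $6n/5$. So the criterion \eqref{eq:cond} is never met. On the other hand, a configuration in the plane has no mixed circuit, so Theorem \ref{thm:necessary} gives no obstruction.}
\end{rem}

\begin{question}\label{q}
Does (iii) imply (i) for every configuration? In particular, does (i) hold for every configuration in $\RR^2$?
\end{question}

\section{Appendix}

We determine here the equality cases in statement (ii) of Theorem \ref{thm:main}.

\begin{thm}\label{thm:equality}
Let $\A$ consist of $r\le m+2$ non-zero vectors and have no mixed circuit. Let $n\ge2$ and all $t_i>0$. If every circuit of $\A$ is supported on a pair of positively proportional vectors, then $P_t(\A,K)$ does not depend on $K$. In all other cases, $P_t(\A,K)=P_t(\A,S)$ if and only if $K$ is a simplex.
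\end{thm}

\begin{proof}[{\bf Proof of Theorem \ref{thm:equality}}]
In the first case, the vectors point in $m$ linearly independent directions. Then $\sum t_iv_i\otimes K$ is the image of $K^m$ under a linear map which does not depend on $K$, and the claim follows.

Otherwise some circuit, with support $\Gamma$, has two coefficients $\lambda_i,\lambda_j$ of the same sign. Extend $\{v_l\}_{l\in\Gamma\setminus\{j\}}$ to a basis of $\RR^m$ taken from $\A$, and let $B$ index the members of this basis other than $v_i$. The contraction $\A/B$ lies in a line, and the images of $v_i$ and $v_j$ are non-zero and point in opposite directions.

Let $a_l=n$ on $B$, $a_i=1$, $a_j=n-1$, and $a_l=0$ elsewhere. By Lemma \ref{lem:factor}(b), $M_a(\A,K)$ is a fixed positive multiple of $V(K,-K[n-1])/\vol(K)$. If $P_t(\A,K)=P_t(\A,S)$, then by Theorem \ref{thm:main} equality holds in every term of \eqref{eq:expansion}. In particular,
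\[
V(K,-K[n-1])=n\,\vol(K).
\]
This is equality in \eqref{eq:god} for $j=1$, which holds only for simplices (see \cite{FPS,FKMW}; this case is classical).
\end{proof}

\end{document}
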